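# State-space renormalization of reaction networks with random rates: Nonperturbative scaling of flux correlation and dissipation in three and higher dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

A nonequilibrium reaction network appears to dissipate less when it is observed at lower resolution. The state-space renormalization group (SSRG) of Yu and Tu converts the decay of the microscopic flux correlation into a dissipation exponent, but it takes that decay as an input. For random rates, the input has been known only from simulations and lowest-order perturbation theory. Here we derive it rigorously from the rates. We consider hypercubic lattices of any dimension $n\ge3$ with independent Gamma rates of mean 1 and variance $\sigma^2\le1/12$. We find an exact equation for the variance of the steady-state flux and close it without an expansion. At every scale, the flux covariance equals that of divergence-free white noise within a factor $1+O(\sigma^2)$. The renormalized correlation after $t$ steps lies within $O(\sigma^2+1/t)$ of the trivial fixed point. For large blocks of side $L$, the full nonlinear dissipation rate equals $\frac{2n(n-1)}{\pi}\sigma^2L^{-n-1}\ln L$ within a factor $1+O(\sigma^2)$. The dissipation exponent is therefore exactly $1+1/n$ at fixed disorder, and a pure power law fails by exactly one logarithm.

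## I. Introduction

Biochemical networks sustain their nonequilibrium steady states by consuming free energy. Measurements rarely resolve individual states, so it is important to know how the inferred cost depends on resolution. Yu, Zhang and Tu found that on a lattice it falls as $(L^n)^{-\lambda}$ when blocks of $L^n$ states are merged [1].

Yu and Tu then derived and solved a renormalization group (RG) equation for the correlation of the net fluxes [2]. If the microscopic correlation decays as $r^{-a}$, they obtain $\lambda=[1+\min(a,n)]/n$. This leaves two gaps between the rates and the dissipation. The exponent $a$ must be supplied, and for independent rates it was taken from simulations. In addition, the step from flux correlation to dissipation linearizes a logarithm and factorizes an average [1].

The closest work on the first gap is that of Cocconi, Salbreux and Pruessner [3]. They evaluated a field theory at tree level, found a divergence-free white-noise flux, and predicted a dissipation per block proportional to $L^{-1}\ln L$. Their simulations support the prediction, also at strong disorder. The form of the law, including the logarithm, is thus due to them. To our knowledge, it has not been shown to survive higher orders and rare traps when the disorder is fixed and $L\to\infty$. The difficulty is that each steady-state flux depends nonlinearly on every rate in the network.

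In this work, we close both gaps for independent Gamma rates in every dimension $n\ge3$. The jump chain of this network is a random walk in Dirichlet environment, whose steady state was constructed by Sabot [4–6]. We first recall his moment method. We then derive an exact equation for the flux variance and obtain upper and lower bounds that hold uniformly in scale. Finally, we use these bounds to control the RG flow and the dissipation rate. The square lattice is not covered.

## II. Flux correlation in hypercubic lattices

The states are the sites of $\mathbb Z^n$, with $n\ge3$. A reaction is a directed nearest-neighbor link $e=(e^-,e^+)$, with reverse $\bar e$. Sums over $e$ include both directions. Sums over $b$ run over bonds, meaning links that point along a positive axis. The rates $k_e$ are independent, with density

$$
\frac{\alpha^\alpha}{\Gamma(\alpha)}k^{\alpha-1}e^{-\alpha k},\qquad \sigma^2=\frac1\alpha\le\frac1{12}. \tag{1}
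$$

Given weights $P_x>0$, define the flux, net flux and traffic by

$$
J_e=P_{e^-}k_e,\qquad A_e=J_e-J_{\bar e},\qquad s_e=\tfrac12(J_e+J_{\bar e}).
$$

A *field* is a function with $\phi_{\bar e}=-\phi_e$. We write $\nabla_eu=u(e^+)-u(e^-)$ and $\operatorname{div}\phi(x)=\sum_{e^-=x}\phi_e$, so that $\sum_xu\operatorname{div}\phi=-\sum_b\phi_b\nabla_bu$.

A steady state satisfies $\operatorname{div}A=0$. On the infinite lattice we also require $P$ to be a translation-covariant function of the rates with $\mathbb EP_x=1$, where $\mathbb E$ is the disorder average. Section II E shows that there is exactly one such state.

We probe the flux through $A(\phi)=\sum_bA_b\phi_b=\sum_eJ_e\phi_e$, which vanishes when $\phi$ is a gradient. Let $\Pi$ be the orthogonal projection onto divergence-free fields. Then $|\Pi\phi|_2=\inf_u|\phi+\nabla u|_2$, with $u$ finitely supported. The aim of this section is to prove that, for every finitely supported $\phi$,

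$$
\boxed{\ \frac{2\sigma^2|\Pi\phi|_2^2}{1+K\sigma^2}\le\mathbb EA(\phi)^2\le(1+K\sigma^2)\,2\sigma^2|\Pi\phi|_2^2 .\ } \tag{2}
$$

Throughout, $K$ depends only on $n$ and may change from line to line. The same holds for the constants in $O(\cdot)$ and $\asymp$. We use $|\cdot|_p$ for $\ell^p$ norms over sites or bonds, $\|\cdot\|_p$ for $L^p$ norms of random variables, and $\|\cdot\|_{(p)}$ for the $\ell^p$ norm of the singular values of a matrix (Schatten norm).

Let $G_0$ be the Green function of $-\operatorname{div}\nabla$ on $\mathbb Z^n$, and set $\Theta f=-\nabla G_0f$. Then $\operatorname{div}\Theta f=f$ and $|\Theta f|_2^2=(f,G_0f)$. The operator $\Theta$ is convolution with $\theta=\Theta\delta_0$. Standard estimates [7] and the maximum principle give

$$
G_0(x)\le K(1+|x|)^{2-n},\qquad |\theta_b|\le K(1+|b^-|)^{1-n},\qquad |\theta|_\infty=\tfrac1{2n}. \tag{3}
$$

### A. Steady state of a finite network

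Take $\Lambda=\{1,\dots,N\}^n$ and merge all states outside it into one state $o$. Keep the links that touch $\Lambda$, and normalize the steady state by $P_o=1$. Until Sec. II E we work on this network. Functions $u,v,h$ on $\Lambda$ are set to zero at $o$.

The time-reversed rates are $\check k_e=J_{\bar e}/P_{e^-}$. They have the same steady state and the reversed fluxes. We use Sabot's lemma [4,5]:

> On a finite strongly connected graph, let the jump probabilities out of different states be independent Dirichlet vectors. Suppose that the incoming and outgoing parameters have equal sums at each state. Then the reversed jump probabilities are independent Dirichlet vectors with the reversed parameters.

For Gamma rates, the total exit rates are independent of the jump probabilities and are unchanged by reversal. Parallel links to $o$ can be merged, because their relative sizes are independent of their sums and are simply exchanged by reversal. Hence **$\check k$ has the same law as $k$**. In particular, $\mathbb EA_e=0$.

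Moments of $P$ now follow as in Ref. [6]. For $f$ supported in $\Lambda$, summation by parts gives

$$
\sum_xf(x)\ln P_x=\sum_b(\Theta f)_b\,(\ln\check k_{\bar b}-\ln k_b).
$$

For $|u|\le35/3$ we have $\mathbb Ek^u\,\mathbb Ek^{-u}=\Gamma(\alpha+u)\Gamma(\alpha-u)/\Gamma(\alpha)^2\le e^{K\sigma^2u^2}$. The Cauchy–Schwarz inequality therefore yields

$$
\mathbb E\prod_xP_x^{f(x)}\le e^{K\sigma^2|\Theta f|_2^2}\qquad\text{if }|\Theta f|_\infty\le35/6. \tag{4}
$$

Take $f=\pm35\delta_x$, and note that

$$
A_e=P_{e^-}(k_e-\check k_e),\qquad s_e\ge(P_{e^-}P_{e^+}k_ek_{\bar e})^{1/2}.
$$

Hölder's inequality gives, uniformly in $N$,

$$
\|P_x^{\pm1}\|_{35},\ \|J_e\|_{12},\ \|1/J_e\|_8\le1+K\sigma^2,\qquad \|A_e\|_{12}\le K\sigma,\qquad \|1/s_e\|_{14}\le K. \tag{5}
$$

The last bound uses $\frac1{14}=\frac1{35}+\frac3{70}$ and $\mathbb Ek^{-35/3}\le K$.

Next define, on $\Lambda$,

$$
(Mu)(x)=-\sum_{e^-=x}k_e\nabla_eu,\qquad \mathcal L=PM,\qquad g=\mathcal L^{-1}.
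$$

By stationarity, the symmetric part $\mathcal S$ of $\mathcal L$ has the quadratic form $(u,\mathcal Su)=\sum_bs_b(\nabla_bu)^2$. Therefore

$$
g=\mathcal S^{-1/2}R\,\mathcal S^{-1/2}, \tag{6}
$$

where $R$ is the inverse of the identity plus an antisymmetric matrix. Its operator norm is at most 1.

From $(u,f)=-\sum_b(\Theta f)_b\nabla_bu$ we obtain Thomson's inequality,

$$
(f,\mathcal S^{-1}f)\le\sum_b(\Theta f)_b^2/s_b. \tag{7}
$$

Let $\rho_x=\mathcal S^{-1}(x,x)$, and let $\rho$ and $g$ vanish at $o$. Equations (5)–(7) give

$$
\|\rho_x\|_{14}\le K,\qquad g(x,y)^2\le\rho_x\rho_y. \tag{8}
$$

Write $\partial_e=\partial/\partial k_e$. For $e=(x,y)$ with $x\in\Lambda$,

$$
\partial_eM^{-1}=M^{-1}\delta_x(\delta_y-\delta_x)^TM^{-1},\qquad \partial_eP_x=P_x^2\,[g(y,x)-g(x,x)]. \tag{9}
$$

The second formula follows from $P_z=\sum_{e^-=o}k_eM^{-1}(e^+,z)$.

Finally, we need two integrations by parts and the Poincaré inequality of the Gamma law [8]:

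$$
\alpha\,\mathbb E[(k_e-1)Z]=\mathbb E[k_e\partial_eZ],\qquad \mathbb E[\partial_eZ]=\mathbb E\Big[\Big(\alpha-\frac{\alpha-1}{k_e}\Big)Z\Big], \tag{10}
$$

$$
\operatorname{Var}Z\le\sigma^2\sum_e\mathbb E[k_e(\partial_eZ)^2]. \tag{11}
$$

Each integrand to which we apply these formulas is a finite sum of products of $k^{\pm1}$, $P^{\pm1}$ and $g$. By Eqs. (5) and (8), the reciprocal Hölder exponents in each product add up to less than 1. All terms are thus integrable, and no boundary terms arise.

### B. Exact equation for the flux variance

Fix a field $\phi$. Let $\beta(x)=\sum_{e^-=x}J_e\phi_e$, and set $h=g\beta$ and $\chi=\phi+\nabla h$. By construction,

$$
\sum_{e^-=x}k_e\chi_e=0\qquad(x\in\Lambda). \tag{12}
$$

Since $\chi-\phi$ is a gradient, $A(\phi)=\sum_eJ_e\chi_e$. This remains true if the rates are varied with $\chi$ held fixed. Together with Eq. (12), $P_o=1$ and the antisymmetry of $\chi$, it gives

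$$
A(\phi)=\sum_e(k_e-1)\chi_e,\qquad \partial_eA(\phi)=P_{e^-}\chi_e. \tag{13}
$$

Differentiating Eq. (12) gives $\partial_eh=P_{e^-}\chi_e\,g(\cdot,e^-)$, and so

$$
\sum_ek_e\partial_e\chi_e=\sum_eJ_e\chi_e\,[g(e^+,e^-)-g(e^-,e^-)].
$$

The terms containing $g(e^-,e^-)$ cancel by Eq. (12). In the remaining sum, the part containing $\nabla h$ is $\operatorname{tr}[(h\mathcal L-\mathcal Lh)g]=0$, where $h$ acts by multiplication. What is left is

$$
\sum_ek_e\partial_e\chi_e=Y\equiv\operatorname{tr}(gB),\qquad B(x,y)=J_{(x,y)}\phi_{(x,y)}.
$$

Now apply the first formula in Eq. (10) to $Z=\chi_eA(\phi)$ and sum over $e$. The result is

$$
\mathbb EA(\phi)^2=\sigma^2\,\mathbb E\mathcal E+\sigma^2\,\mathbb E[A(\phi)Y],\qquad \mathcal E=\sum_eJ_e\chi_e^2. \tag{14}
$$

Equation (14) is our first main result. The term $\mathcal E$ is a sum of squared static responses, of the kind found in fluctuation–response relations [9]. The term $Y$ collects the closed reaction loops that avoid $o$. Time reversal sends $g\to g^T$ and $B\to-B^T$, so $\mathbb EY=0$.

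Integration by parts was used for Dirichlet environments in Ref. [10]. The variation $k_e\to k_e(1+\epsilon\chi_e)$ behind Eq. (14) keeps the exit rates in $\Lambda$ fixed. Related changes of variables appear in the theory of reinforced walks [11].

### C. Closing the equation: upper bound

Define the finite number

$$
\mu=\sup_{|\phi|_\infty\le1}\frac{\mathbb EA(\phi)^2}{|\Lambda|}.
$$

We bound the right side of Eq. (14) by a power of $\mu$ smaller than one. This is in the spirit of variance estimates in stochastic homogenization [12]. In this subsection $|\phi|_\infty\le1$. For a random array on the finite network we write $[f]_p=(\mathbb E|f|_p^p/|\Lambda|)^{1/p}$.

**The source term.** As in the theory of divergence-free drifts [13], we write the source as a divergence. Let $d(x)=\frac12\sum_{e^-=x}A_e\phi_e$ in $\Lambda$ and $d=0$ outside. Then

$$
\beta=\operatorname{div}(s\phi+\Psi)\quad\text{in }\Lambda,\qquad \Psi=\Theta d. \tag{15}
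$$

The Fourier transform of $d$ is $\hat d(q)=A(\phi')$, where $\phi'_b=\frac12\phi_b\sum_{x\in b\cap\Lambda}e^{-iq\cdot x}$. Hence $\mathbb E|\hat d(q)|^2\le2\mu|\Lambda|$.

Split $\theta$ into shells $\ell\le1+|b^-|<2\ell$, with $\ell=1,2,4,\dots$, and let $\Psi^\ell$ be the corresponding part of $\Psi$. By Eq. (3), the shell has $\ell^2$ norm at most $K\ell^{1-n/2}$ and $\ell^1$ norm at most $K\ell$. Parseval's identity and Eq. (5) give, respectively,

$$
[\Psi^\ell]_2\le K\mu^{1/2}\ell^{1-n/2},\qquad [\Psi^\ell]_{12}\le K\sigma\ell.
$$

Interpolate with $\frac38=\frac{0.7}2+\frac{0.3}{12}$. The resulting power $\ell^{1-0.35n}$ is summable over the shells for $n\ge3$, so

$$
[\Psi]_{8/3}\le K\mu^{0.35}\sigma^{0.3}. \tag{16}
$$

In particular, $X_b=s_b|\phi_b|+|\Psi_b|$ satisfies $[X]_{8/3}\le K(1+\mu^{0.35})$.

**The response term.** Pairing $\mathcal Lh=\beta$ with $h$ gives $\sum_bs(\nabla h)^2=-\sum_b(s\phi+\Psi)\nabla h$. Therefore

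$$
\tfrac12\mathcal E=\sum_b\big[s\phi^2-s(\nabla h)^2-2\Psi\nabla h\big]\le\sum_b\big[s\phi^2+\Psi^2/s\big].
$$

By Eq. (5),

$$
\mathbb E\mathcal E\le2(1+K\sigma^2)|\phi|_2^2+K|\Lambda|\,[\Psi]_{8/3}^2. \tag{17}
$$

**The loop term.** We apply Eq. (11) to $Y$. Write $Y=\sum_ek_e\phi_eM^{-1}(e^+,e^-)$. For $e=(x,y)$ with $x\in\Lambda$, Eq. (9) gives

$$
\partial_eY=P_x\big[\phi_e\,g(y,x)+\nabla_e(gBg\,\delta_x)\big].
$$

Links leaving $o$ do not contribute. By Eqs. (5) and (8), the first term contributes at most $K|\Lambda|$ to the sum in Eq. (11).

For the second term, introduce

$$
(Vu)_b=\sqrt{s_b}\,\nabla_b\mathcal S^{-1/2}u,\qquad \tilde B=\mathcal S^{-1/2}B\,\mathcal S^{-1/2},\qquad T=VR\tilde BR.
$$

The map $V$ is an isometry. By Eq. (6), for either end $x$ of the bond $b$,

$$
s_b\,[\nabla_b(gBg\,\delta_x)]^2=(T\mathcal S^{-1/2}\delta_x)_b^2\le(TT^T)_{bb}\,\rho_x.
$$

Set $\omega_b=\sum_{x\in b}P_x\rho_x$, so that $\|\omega_b\|_{10}\le K$. Choose $p=56/25$, which lies strictly between 2 and 3. Using $J_e\le2s_e$, we find

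$$
\sum_ek_eP_{e^-}^2[\nabla_e(gBg\,\delta_{e^-})]^2\le2\sum_b\omega_b(TT^T)_{bb}\le2|\omega|_{28/3}\,\|\tilde B\|_{(p)}^2. \tag{18}
$$

The last step uses Hölder's inequality, followed by $\sum_b(TT^T)_{bb}^{p/2}\le\|T\|_{(p)}^p\le\|\tilde B\|_{(p)}^p$. Taking $p>2$ is what separates the unbounded weight $\omega$ from the Green functions.

To estimate $\tilde B$, use Eq. (15) and sum by parts:

$$
(u,Bv)=\sum_eJ_e\phi_e\,u(e^-)\nabla_ev-\sum_b(s_b\phi_b+\Psi_b)\big[u(b^-)\nabla_bv+v(b^+)\nabla_bu\big].
$$

This is a sum of four forms of the type $\sum_bc_bu(b^\pm)\nabla_bv$ or its transpose, each with $|c_b|\le2X_b$. In each form, the gradient combines with one factor $\mathcal S^{-1/2}$ to give the isometry $V$.

Let $F$ be multiplication by $F_x=(\sum_{b\ni x}X_b^2/s_b)^{1/2}$. Since singular values respect the ordering of quadratic forms,

$$
\|\tilde B\|_{(p)}\le K\|\mathcal S^{-1/2}F\|_{(p)}\le K\|s^{-1/2}\Theta F\|_{(p)}. \tag{19}
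$$

The second inequality is Eq. (7).

We now use the Kato–Seiler–Simon inequality [14]. For $p'\ge2$, a multiplication by $f$ composed with a convolution of symbol $\hat c$ has Schatten norm at most $|f|_{p'}\|\hat c\|_{L^{p'}}$. On $\mathbb Z^n$ it follows by interpolation between $p'=2$ and $p'=\infty$.

Each of the $n$ components of $\Theta$ has a symbol bounded by $K/|q|$. This symbol belongs to $L^p$ because $p<n$. Write $\frac1p=\frac1{28}+\frac{23}{56}$, and factor the symbol into two symbols with moduli $|\hat\Theta|^{p/28}$ and $|\hat\Theta|^{23p/56}$. Hölder's inequality for Schatten norms gives

$$
\|s^{-1/2}\Theta F\|_{(p)}\le K|s^{-1/2}|_{28}\,|F|_{56/23}\le K|1/s|_{14}\,|X|_{8/3}. \tag{20}
$$

Insert Eqs. (19) and (20) into Eq. (18) and average. Since $\frac3{28}+2\cdot\frac1{14}+2\cdot\frac38=1$, the average is at most $K|\Lambda|\,[\omega]_{28/3}[1/s]_{14}^2[X]_{8/3}^2$. Hence

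$$
\mathbb EY^2\le K\sigma^2|\Lambda|\,(1+\mu^{0.7}). \tag{21}
$$

**Closure.** Equation (14) implies $\mathbb EA(\phi)^2\le2\sigma^2\mathbb E\mathcal E+\sigma^4\mathbb EY^2$. With Eqs. (16), (17) and (21), this becomes

$$
\mu\le K\sigma^2(1+\mu^{0.7}).
$$

It follows that $\mu\le K$, and then that $\mu\le K\sigma^2$. No smallness of $K\sigma^2$ is needed.

We now know that $[\Psi]_{8/3}\le K\sigma$ and $|\mathbb E[A(\phi)Y]|\le K\sigma^2|\Lambda|$. Returning to Eq. (14), we obtain for every real or complex field

$$
\mathbb E|A(\phi)|^2\le2\sigma^2(1+K\sigma^2)|\phi|_2^2+K\sigma^4|\Lambda|\,|\phi|_\infty^2. \tag{22}
$$

Finally, let $\phi$ be a finitely supported field on $\mathbb Z^n$, and let $\phi^y$ be its translate by $y$, restricted to the finite network. The field $\sum_ye^{iq\cdot y}\phi^y$ is a plane wave, with modulus $|\hat\phi_i(q)|$ on bonds of direction $i$. There are $(1+1/N)|\Lambda|$ such bonds. Applying Eq. (22) and integrating over $q$ gives

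$$
\frac1{|\Lambda|}\sum_y\mathbb EA(\phi^y)^2\le2\sigma^2(1+K\sigma^2)(1+1/N)\,|\phi|_2^2. \tag{23}
$$

### D. Lower bound

The lower bound is a Cramér–Rao inequality. Let $\phi$ be supported on the finite network, and let $\psi$ be its projection onto the divergence-free fields of that network. Fewer gradients are projected out than on $\mathbb Z^n$, so $|\psi|_2\ge|\Pi\phi|_2$.

The change $k_e\to k_e+\epsilon\psi_e/P_{e^-}$ adds a circulation to the flux and leaves $P$ stationary. Its generator $D=\sum_e(\psi_e/P_{e^-})\partial_e$ therefore obeys

$$
DP=0,\qquad DJ_e=\psi_e,\qquad Ds=0,\qquad DA(\phi)=2|\psi|_2^2,\qquad Dg=g\Phi g,
$$

where $\Phi(x,y)=\psi_{(x,y)}$ on $\Lambda$. Equations (9) and (10), together with $\operatorname{div}\psi=0$, give $\mathbb E[DZ]=\mathbb E[Z\,\Xi]$. Here

$$
\Xi=-(\alpha-1)\sum_e\frac{\psi_e}{J_e}+\operatorname{tr}(g\Phi),\qquad
D\Xi=(\alpha-1)\sum_e\frac{\psi_e^2}{J_e^2}+\operatorname{tr}(g\Phi g\Phi).
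$$

Because $\psi$ is divergence-free, $(u,\Phi v)=\sum_b\psi_b[u(b^-)+u(b^+)]\nabla_bv$. With Eq. (6), this implies

$$
|\operatorname{tr}(g\Phi g\Phi)|\le\|\mathcal S^{-1/2}\Phi\mathcal S^{-1/2}\|_{(2)}^2\le2\sum_b\psi_b^2\,\frac{\rho_{b^-}+\rho_{b^+}}{s_b}.
$$

Equations (5) and (8) then give $\|D\Xi\|_2\le2\alpha(1+K\sigma^2)|\psi|_2^2$.

Let $U$ be either the constant 1 or a sum of traffics $s_b$. Since $DU=0$,

$$
\mathbb E[U\Xi^2]=\mathbb E[U\,D\Xi],\qquad \mathbb E[A(\phi)\Xi]=2|\psi|_2^2.
$$

The Cauchy–Schwarz inequality now yields

$$
\mathbb E\frac{A(\phi)^2}{U}\ge\frac{2\sigma^2|\Pi\phi|_2^2}{(1+K\sigma^2)\,\|U\|_2}. \tag{24}
$$

### E. Infinite lattice

Extend $P$ by 1 outside $\Lambda$, and the rates by independent copies. Place the origin uniformly at random in $\Lambda$. By Eq. (5), the joint laws of rates and weights are tight. Along a subsequence $N\to\infty$, they converge to a translation-invariant pair $(k,P')$ in which $P'>0$ is stationary for $k$.

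The upper bounds (4), (5) and (23) pass to the limit by Fatou's lemma. The lower bound (24) passes by uniform integrability whenever $U=1$ or $|A(\phi)|\le2U$. These are the only cases we use.

Set $P=\mathbb E[P'|k]/\mathbb EP'_0$. This is a covariant steady state with mean 1. Let $r_x=P'_x/P_x$, and let $J$ be the flux of $P$. Stationarity of both states gives

$$
\sum_{e^+=x}J_e\,r_{e^-}=r_x\sum_{e^+=x}J_e.
$$

For the bounded, strictly concave function $\varphi(r)=r/(1+r)$, Jensen's inequality implies

$$
\sum_{e^+=x}J_e\,\varphi(r_{e^-})\le\varphi(r_x)\sum_{e^-=x}J_e.
$$

By translation invariance, the two sides have the same finite mean. They are therefore equal, and $r$ is constant in space. The same argument, with ergodicity of the rates, proves that the covariant steady state is unique.

Ergodicity also shows that $c_m=\mathbb E[r^m|k]$ is deterministic for $m=1,2$. We have $c_1=\mathbb EP'_0$ and $c_1^2\le c_2\le\mathbb E(P'_0)^2$. By Eq. (5), both constants lie within a factor $1+K\sigma^2$ of 1.

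For a quantity homogeneous of degree $m$ in the weights, the averages for $P'$ and $P$ differ exactly by the factor $c_m$. It thus suffices to prove our bounds for $P'$.

Equation (24) with $U=1$ gives the lower bound in Eq. (2). The limit of Eq. (23), applied to $\phi+\nabla u$ and minimized over $u$, gives the upper bound. This proves Eq. (2), our second main result.

## III. Coarse-graining

We now merge blocks of side $L$, preserving the fluxes between them as in Refs. [1,2]. Consider the block faces in one plane normal to the first axis, labeled by $\mathbf r\in\mathbb Z^{n-1}$. Let $\phi_{L,\mathbf r}$ equal 1 on the $L^{n-1}$ bonds that cross face $\mathbf r$ and 0 on all other bonds. The coarse-grained net flux is $A_L(\mathbf r)=A(\phi_{L,\mathbf r})$.

### A. Flux through a face

Equation (2) reduces the covariance of these fluxes to $Q_L(\mathbf r)=(\Pi\phi_{L,\mathbf 0},\Pi\phi_{L,\mathbf r})$. For the transversal wave numbers $q_i$, write $u_i=|\sin(q_i/2)|$ and $\varepsilon=\sum_iu_i^2$.

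The relevant entry of $\Pi$ is $\varepsilon/[\varepsilon+\sin^2(q_1/2)]$. Its average over $q_1$ is $m(q)=\sqrt{\varepsilon/(1+\varepsilon)}$. Hence

$$
Q_L(\mathbf r)=\int\frac{d^{n-1}q}{(2\pi)^{n-1}}\,m(q)\prod_if_L(q_i)\cos(Lq_ir_i),\qquad f_L(q)=\frac{\sin^2(Lq/2)}{\sin^2(q/2)}.
$$

The factor $m$ obeys

$$
0\le\sum_iu_i-m\le K\sum_iu_i^2+\sum_{i<j}\sqrt{u_iu_j}.
$$

The averages of $f_L$, $u^2f_L$ and $\sqrt u\,f_L$ over one wave number are $L$, $\frac12$ and $O(\sqrt L)$. Replacing $m$ by $\sum_iu_i$ therefore changes $Q_L$ by $O(L^{n-2})$.

The integral now factorizes. For $r\ge0$, the one-dimensional averages are

$$
\overline{f_L\cos(Lqr)}=L\,\delta_{r,0},\qquad \overline{uf_L\cos(Lqr)}=\tfrac12\big[H_{(r+1)L}+H_{|r-1|L}\big]-H_{rL}.
$$

Here $H_0=0$ and $H_L=\frac2\pi\sum_{j=1}^L\frac1{2j-1}=\frac1\pi\ln L+O(1)$. Uniformly in $\mathbf r$, we obtain

$$
Q_L(\mathbf r)=\frac{n-1}\pi L^{n-2}\big[C_0^\star(\mathbf r)\ln L+O(1)\big]. \tag{25}
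$$

The function $C_0^\star$ equals 1 at the origin, $-1/[2(n-1)]$ at the nearest neighbors, and 0 elsewhere. It is the isotropic trivial fixed point of Ref. [2].

### B. Dynamics of the RG flow

For $L=2^t$, the function

$$
C_t(\mathbf r)=\frac{\mathbb E[A_L(\mathbf 0)A_L(\mathbf r)]}{\mathbb EA_L(\mathbf 0)^2}
$$

is the $t$-th iterate of the RG equation of Ref. [2], started from the true microscopic correlation. Polarizing Eq. (2) shows that the numerator differs from $2\sigma^2Q_L(\mathbf r)$ by at most $K\sigma^4Q_L(\mathbf 0)$. Equation (25) then gives

$$
\boxed{\ \sup_{\mathbf r}|C_t(\mathbf r)-C_0^\star(\mathbf r)|\le K(\sigma^2+1/t)\qquad(t\ge1).\ } \tag{26}
$$

One RG step multiplies the flux variance by $2^{n-1}(1+C_t^*)$, where $C_t^*$ is the correlation among merged fluxes defined in Ref. [2]. The variance is $\asymp\sigma^2(t+1)2^{(n-2)t}$ by Eqs. (2) and (25). Therefore

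$$
\prod_{j=0}^{t-1}2(1+C_j^*)\asymp t+1. \tag{27}
$$

Equations (26) and (27) form our third main result. The geometric mean of $1+C_t^*$ tends to exactly $1/2$. This excludes convergence to any power-law fixed point with $a<n$, where $1+C^*=2^{n-1-a}$.

Equation (27) also forces $\sum_t(C_t^*+\frac12)$ to diverge, so exponential convergence is impossible. Independent rates thus place the network at the marginal case between the two regimes of Ref. [2].

### C. Scaling of the dissipation rate

Let $J^\pm$ be the total forward and backward fluxes through a face. Each block of $L^n$ states owns $n$ faces. With $\mathbb EP_x=1$, the mean coarse-grained dissipation per microscopic state is

$$
\dot W_L=nL^{-n}\,\mathbb Ew,\qquad w=(J^+-J^-)\ln(J^+/J^-).
$$

We keep the logarithm and use the elementary bounds

$$
\frac{A_L^2}{U}\le w\le\frac{A_L^2}{\min(J^+,J^-)},\qquad U=\frac{J^++J^-}2. \tag{28}
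$$

Since $w$ is homogeneous of degree one, we may work with $P'$. The quantity $U$ is a sum of traffics, with $\|U\|_2\le(1+K\sigma^2)L^{n-1}$. Equation (24) gives directly

$$
\mathbb Ew\ge\frac{2\sigma^2Q_L(\mathbf 0)}{(1+K\sigma^2)L^{n-1}}. \tag{29}
$$

For the upper bound, we must show that $J^\pm$ are rarely small. Let $\nu$ be the uniform distribution on the starting sites of the forward links. By Eq. (3), $|\Theta\nu|_2^2\le KL^{2-n}\le K/L$.

Take $\tau=\kappa\sqrt L$, with $\kappa=\kappa(n)>0$ small enough that $|2\tau\Theta\nu|_2\le1$ and $2\tau\le L^{n-1}$. Bound $J^+/L^{n-1}$ below by the geometric mean of its terms. The Cauchy–Schwarz inequality, Eq. (4) and Jensen's inequality give

$$
\mathbb E\,(J^+/L^{n-1})^{-\tau}\le K(\mathbb Ek^{-1})^\tau=K(1-\sigma^2)^{-\tau}.
$$

The same bound holds for $J^-$. By Markov's inequality, the event $\min(J^+,J^-)<(1-2\sigma^2)L^{n-1}$ has probability at most $Ke^{-\kappa\sigma^2\sqrt L}$.

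Equations (5) and (28), with convexity of $1/x$, give $\|w\|_2\le KL^{n-1}$. Splitting the average according to this event, we find

$$
\mathbb Ew\le(1+K\sigma^2)\frac{2\sigma^2Q_L(\mathbf 0)}{L^{n-1}}+KL^{n-1}e^{-\kappa\sigma^2\sqrt L/2}. \tag{30}
$$

Equations (25), (29) and (30) yield our fourth main result. For every $n\ge3$ and every fixed $0<\sigma^2\le1/12$,

$$
\boxed{\ \frac1{1+K\sigma^2}\le\liminf_{L\to\infty}\frac{\dot W_L}{\mathcal W_L}\le\limsup_{L\to\infty}\frac{\dot W_L}{\mathcal W_L}\le1+K\sigma^2,\qquad \mathcal W_L=\frac{2n(n-1)}{\pi}\,\frac{\sigma^2\ln L}{L^{n+1}}.\ } \tag{31}
$$

In particular,

$$
\lambda=-\lim_{L\to\infty}\frac{\ln\dot W_L}{\ln L^n}=1+\frac1n.
$$

For the cubic lattice, $\lambda=4/3$ and $\mathcal W_L=(12/\pi)\,\sigma^2L^{-4}\ln L$.

## IV. Discussion

We have derived the dissipation scaling law directly from the rates of a disordered reaction network. The input exponent of Ref. [2] is no longer needed for this model, and the approximations of Ref. [1] are replaced by inequalities. The tree-level prediction of Ref. [3] now holds as a theorem at fixed disorder. Neither the exponent nor the power of the logarithm receives any correction, and the amplitude changes by a relative amount $O(\sigma^2)$ at most.

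The local slope of $\mathcal W_L$ corresponds to an effective exponent $1+1/n-1/(n\ln L)$, which approaches its limit slowly from below. This agrees in sign with the value $1.23<4/3$ reported for lognormal rates on finite cubic lattices [1].

The results also allow an energy landscape. Multiplying all rates out of $x$ by $e^{E_x}$ and replacing $P_x$ by $e^{-E_x}P_x$ leaves every flux unchanged, so only the overall normalization is affected.

Several questions remain open. We have bounded the amplitude in Eq. (31) and the correlation in Eq. (26), but have not proved that they converge at fixed $\sigma$. The Gamma law is essential to the proof, through time reversal and Eq. (14). The condition $\sigma^2\le1/12$ only guarantees enough moments and is not optimized. Long-range correlated rates, which should reach the branch $a<n$, are not treated. Finally, the argument uses $n\ge3$ in Eqs. (5), (16) and (20), so the square lattice requires a different method.
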